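\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\fm{\mathfrak m}
\def\U{\mathsf U}
\def\D{\mathsf D}
\def\half{\tfrac12}
\def\tL{\tilde L}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}
\title[Duality relations with arbitrary parameters]{Duality relations for hypergeometric series with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all duality relations between the solutions of two generalized hypergeometric equations, and of two $q$-hypergeometric equations. The equations may be reducible, logarithmic or confluent, and their orders may differ. Apart from relations between elementary solutions, which we count, there is at most one relation up to a constant factor. Its existence is decided by a comparison of lattice paths, and we write it explicitly in Frobenius bases. We also show that right-hand sides such as $(1-z)^a$, $e^z$ or infinite $q$-products bring in only single products and Wronskians of order two.
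\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and notations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\theta=z\frac d{dz}$ and $(x)_n=x(x+1)\cdots(x+n-1)$. The hypergeometric equation of order $r$ is
\begin{equation}\label{eq:hyp}
(\theta+b_1-1)\cdots(\theta+b_r-1)f=z(\theta+a_1)\cdots(\theta+a_r)f.
\end{equation}
If no two of the $b_i$ differ by an integer, this equation and its adjoint have the solution bases
$$f_i=z^{1-b_i}\sum_{n\ge0}z^n\prod_{j=1}^r\frac{(a_j+1-b_i)_n}{(b_j+1-b_i)_n},\qquad
g_i=z^{b_i-1}\sum_{n\ge0}z^n\prod_{j=1}^r\frac{(b_i-a_j)_n}{(b_i+1-b_j)_n}.$$
Extending identities of Darling \cite{Da32} and Bailey \cite{Ba33}, Beukers and Jouhet \cite[Theorem~1.1]{BJ15} proved that the sums
\begin{equation}\label{eq:BJ}
\sum_{i=1}^r\frac{\theta^k(f_i)\,\theta^l(g_i)}{\prod_{j\ne i}(b_j-b_i)}
\end{equation}
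are rational functions of $z$. Their Theorem~1.2 is the analogue for basic hypergeometric series.

Feng, Kuznetsov and Yang \cite{FKY16} then found a short proof of relations of this kind. Integer shifts of the parameters were introduced by Karp and Kuznetsov \cite{KK21}, and in the basic case by Kalmykov, Karp and Kuznetsov \cite{KKK20}. The recent identities of Karp and Zhang \cite{KZ26} contain all of these and cover confluent series too. They keep the assumption on the $b_i$. The limit in which exactly one pair of the $b_i$ differs by an integer was computed in \cite{KKS26}, and in \cite{KS26} for basic series, under further non-integrality assumptions.

Our aim is to remove every assumption on the parameters, and to prove the converse as well: given any two hypergeometric equations, we find all relations of the type \eqref{eq:BJ} between their solutions.

We treat two cases at once. In the \emph{differential case} we put
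$$A=\C[s],\qquad X=\C,\qquad \eta(s)=s.$$
In the \emph{basic case} we fix $q$ with $0<|q|<1$ and a value of $\log q$, and put
$$A=\C[q^s,q^{-s}],\qquad X=\C\big/\tfrac{2\pi\sqrt{-1}}{\log q}\Z,\qquad \eta(s)=q^s.$$
Here $q^\theta$ is the operator $f(z)\mapsto f(qz)$. In both cases $\partial=\eta(\theta)$, $K=\C(z)$, $F$ is the field of fractions of $A$, and $C\subset\C$ is a set of representatives of $X/\Z$. The \emph{ends} of $X$ are $s=\infty$ in the first case and $q^s=0,\infty$ in the second. A \emph{hypergeometric operator} and its adjoint are
$$L=P(\theta)-zQ(\theta),\qquad L^*=P(-\theta)-zQ(-\theta-1),$$
where $P,Q$ are any non-zero elements of $A$. Thus confluent equations and rescalings of $z$ are included. We write $V(L)$ for the full solution space of $L$, taken in the ring $\cK$ recalled in Section~\ref{sec:paths}.

Let $\tL=\tilde P(\theta)-z\tilde Q(\theta)$ be a second such operator. A \emph{duality relation} between $L$ and $\tL$ is a tensor $T=\sum_if_i\otimes g_i\in V(L)\otimes_\C V(\tL)$ such that
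$$M_{kl}(T):=\sum_i\partial^k(f_i)\,\partial^l(g_i)\in K\qquad\text{for all }k,l\ge0.$$
In this paper a function is called \emph{elementary} if it lies in $\cE=\bigoplus_{c\in C}z^cK[\log z]$. A relation is elementary if it can be written with elementary $f_i$ and $g_i$.

The answer depends on the order in which congruent parameters occur. For $c\in\C$ we form the finite word
$$w_c(L)=\prod_{n\in\Z}\U^{\ord_{c+n}P}\,\D^{\ord_{c+n}Q}$$
in two letters $\U,\D$, with $n$ increasing from left to right. If $\overline w$ denotes $w$ read backwards, then $w_c(L^*)=\overline{w_{-c}(L)}$. We need two constructions on words.

First, erase simultaneously all factors $\U\D$ of $w$, and repeat this. Let $p_m(w)$ be the number of factors erased in round $m$. For instance $\U\U\D\U\D\D$ has $p_1=2$ and $p_2=1$. We call $L$ \emph{terminating} if $\sum_{c\in C}\sum_mp_m(w_c(L))$ equals the order of $L$. By Lemma~\ref{lem:basis} this means that all its solutions are terminating series. We set
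$$p_m(L,c)=\begin{cases}p_m\big(\overline{w_c(L)}\big)&\text{if $L^*$ is terminating,}\\
p_m(w_c(L))&\text{otherwise.}\end{cases}$$

Secondly, view $w$ as a walk starting at $0$, with steps $\U=+1$ and $\D=-1$. For integers $a,b\ge1$, let $\epsilon_w(a,b)$ be $0$ if the walk stays in the open interval $(-a,b)$. Otherwise let it be $+1$ or $-1$ according as the first exit is at $b$ or at $-a$. We write $w\preceq w'$ if $\epsilon_w(a,b)\le\epsilon_{w'}(a,b)$ for all $a,b$.

\begin{theorem}\label{thm:main}
Let $L,\tL$ be any two hypergeometric operators, both differential or both basic. The elementary duality relations between them form a space of dimension
$$\sum_{c\in C}\ \sum_{m\ge1}p_m(L,c)\,p_m(\tL,-c).$$
It has codimension at most one in the space of all duality relations. The codimension is one if and only if the following three conditions hold.
\begin{enumerate}
\item[(i)] None of $L,L^*,\tL,\tL^*$ is terminating.
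\item[(ii)] There is a non-zero $R\in F$ such that
$$\frac{R(s+1)}{R(s)}=\frac{Q(s)\,\tilde P(-s)}{P(s+1)\,\tilde Q(-s-1)}.$$
\item[(iii)] For all $c$ we have $w_c(L)\preceq w_c(\tL^*)$ and $w_c(\tL)\preceq w_c(L^*)$.
\end{enumerate}
\end{theorem}

Condition (ii) says that the quotient on the right has as many zeros as poles in each class modulo $\Z$, and that its value is $1$ at $s=\infty$, respectively an integral power of $q$ at $q^s=0$. It holds for the shifted adjoint equations considered in \cite{KK21,KKK20,KZ26}. But it is no longer sufficient when the parameters are arbitrary. For example
$$L=\theta(\theta-1)-z\theta^2,\qquad \tL=\theta^2-z\theta(\theta+1)$$
satisfy (i) and (ii), while their words $\U\D\D\U$ and $\D\U\U\D$ violate (iii). The solution bases are $1,\log(1-z)$ and $1,\log\frac z{1-z}$, and the only relations are the multiples of $1\otimes1$.

We now write down the non-elementary relation. The \emph{path} of $L$ at $c$ is the function on $\half\Z$ given by
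$$h(x)=h_{L,c}(x)=\sum_{n\le x}\ord_{c+n}P-\sum_{n<x}\ord_{c+n}Q\qquad(n\in\Z).$$
It follows the walk $w_c(L)$ from $0$ to a final height $d_c(L)$. A \emph{plateau} of $h$ is a pair $(I,i)$, where $i\in\Z$ and $I$ is a maximal non-empty interval of $\half\Z$ on which $h\ge i$. Choose germs $\gamma_n(s)$ of meromorphic functions at $c$ such that
\begin{equation}\label{eq:gamma}
P(s+n)\gamma_n=Q(s+n-1)\gamma_{n-1}\quad(n\in\Z),\qquad \ord_c\gamma_n=0\quad(n\ll0).
\end{equation}
To each plateau which is bounded below we attach the Frobenius series
$$f_{I,i}=\Res_{s=c}\ (s-c)^{i-1}\sum_{n\in I\cap\Z}\gamma_n(s)z^{s+n}.$$
Let $\tilde\gamma_m$ and $g_{J,j}$ be the same objects for $\tL$ at $-c$. We say that $L$ is \emph{regular at $0$} if $Q/P$ is finite at the ends of $X$. Then the order of $L$ is the number of zeros of $P$ in $X$, and the $f_{I,i}$ for $c\in C$ form a basis of $V(L)$ (Lemma~\ref{lem:basis}).

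A \emph{lift} from a path $h$ to a path $h'$ is a map $\xi:\Z\to\Z$, equal to the identity outside a finite set, such that for all $n$
$$h'(\xi(n))\ge h(n),\qquad h'(x)\ge h(n-\half)\ \text{ for all $x$ between $\xi(n-1)$ and $\xi(n)$}.$$
Finally, given $R$ as in (ii), define $R_N\in F$ for $N\in\Z$ by
$$R_0=R,\qquad R_N(s)=R_{N-1}(s)\,\frac{\tilde Q(N-1-s)}{\tilde P(N-s)}.$$

\begin{theorem}\label{thm:explicit}
Assume {\rm(ii)} and {\rm(iii)}, and let $L$ be regular at $0$. For each $c\in C$ there is a lift $\xi_c$ from $h_{L,c}$ to $h_{\tL^*,c}$, which we take to be the identity if the two paths coincide. With $d_c=d_c(L)$, we can normalize $\tilde\gamma$ by
$$(s-c)^{d_c}\gamma_0(s)\tilde\gamma_0(-s)=R(s).$$
Put
$$T=\sum_{c\in C}\ \sum_{(I,i),(J,j)}(-1)^jf_{I,i}\otimes g_{J,j},$$
where the inner sum runs over the pairs of plateaus such that $i+j=d_c+1$ and $\xi_c(n)+m\ge0$ for all integers $n\in I$, $m\in J$. Then $T$ is a duality relation, and
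\begin{equation}\label{eq:Mkl}
M_{kl}(T)=\sum_{N\in\Z}z^N\sum_{\substack{c\in C,\ n\in\Z\\ n-\xi_c(n)\le N}}\ \Res_{s=c+n}\ \eta(s)^k\,\eta(N-s)^l\,R_N(s).
\end{equation}
If {\rm(i)} holds, then $T$ is not elementary.
\end{theorem}

In the differential case regularity at $0$ can always be arranged by the substitution $z\to1/z$. A basic equation may be irregular at both $0$ and $\infty$. It then has no basis of Frobenius series, and Theorem~\ref{thm:explicit} does not apply to it, although Theorem~\ref{thm:main} does.

If $\tL=L^*$ we can take $R=1/P$ and $\xi_c={\rm id}$. For equation \eqref{eq:hyp} with incongruent $b_i$, this gives back \eqref{eq:BJ}. In general there are additional terms, even when no logarithms occur. As an example, take integers $0\le m\le n$, $a\notin\Z$, $P=s(s-n-1)$ and $Q=(s-m)(s+a)$, so that $w_0(L)=\U\D\U$. The case $k=l=0$ reads
\begin{multline*}
{}_2F_1\!\left(\begin{matrix}-m,a\\-n\end{matrix};z\right)G(z)
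-\Phi(z)\,{}_2F_1\!\left(\begin{matrix}m-n,-a-n\\-n\end{matrix};z\right)\\
=(-1)^{n+1-m}\frac{m!\,(n-m)!\,(a)_{n+1}}{n!\,(n+1)!}\,z^{n+1}\Phi(z)G(z),
\end{multline*}
where the two displayed series stop at $z^m$ and $z^{n-m}$, and
$$\Phi(z)={}_2F_1\!\left(\begin{matrix}n+1-m,a+n+1\\n+2\end{matrix};z\right),\qquad
G(z)={}_2F_1\!\left(\begin{matrix}m+1,1-a\\n+2\end{matrix};z\right).$$
Since $\epsilon_{\U\D\U}=\epsilon_\U$, the same $L$ also has a non-elementary relation with the first order operator $\theta-z(\theta+1-a)$.

One may ask for more general right-hand sides, namely rational multiples of a solution $u$ of a first order equation. A factor $u=z^c$ is absorbed by a translation of $\tilde P$ and $\tilde Q$. Our last theorem deals with all other factors.

\begin{theorem}\label{thm:twist}
Let $u\in\cK$ satisfy $\partial u\in Ku$, and suppose that $u\notin z^cK$ for all $c$. Let $T=\sum_{i=1}^nf_i\otimes g_i\in V(L)\otimes V(\tL)$, with $n$ minimal, be such that $M_{kl}(T)\in Ku$ for all $k,l\ge0$. Then $n\le2$. If $n=1$, then $f_1$ and $g_1$ satisfy first order equations over $K$. If $n=2$, then $f_1,f_2$ satisfy a common second order equation over $K$, and
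$$g_1=z^c\Lambda(f_2),\qquad g_2=-z^c\Lambda(f_1)$$
for some $c\in\C$ and $\Lambda\in K+K\partial$.
\end{theorem}

The Wronskian of the Gauss equation shows that $n=2$ occurs. Note that, as in \cite{BJ15}, our relations hold for all $k,l$. We do not classify identities which hold for a single pair $(k,l)$ only. For irreducible equations, however, a single sum with a non-zero right-hand side of the above form always comes from a full relation (Corollary~\ref{cor:single}).

For irreducible equations Theorem~\ref{thm:main} amounts to Schur's lemma and the known description of the isomorphism classes, see \cite{BH89}, \cite[Chapter~3]{Ka90} and \cite{Ro11}. Its new content is the reducible case. Factorizations and Galois groups of reducible hypergeometric differential operators were studied by Boussel \cite{Bo96}, and $A$-hypergeometric systems were classified up to isomorphism over the Weyl algebra by Saito \cite{Sa01}. Our proofs use several earlier ideas. The passage from relations to homomorphisms is that of \cite{BJ15}. The use of the rank over $F$, that is, of the Mellin transform, comes from Loeser and Sabbah \cite{LS91}, and our local analysis along a class $c+\Z$ is in the spirit of Herrad\'on Cueto \cite{HC18}. The evaluation of coefficients by the residue theorem follows \cite{Ba33,KK21,KZ26}.

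Section~\ref{sec:paths} contains the facts we need on paths and Frobenius series. In Section~\ref{sec:modules} we compute homomorphisms between hypergeometric modules over Laurent polynomials. The three theorems are then proved in Sections~\ref{sec:duality}, \ref{sec:explicit} and~\ref{sec:twist} respectively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Paths and local solutions}\label{sec:paths}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cK$ be the universal Picard--Vessiot ring of $\C((z))$, see \cite[\S3.2]{PS03} for the differential case and \cite[Chapter~12]{PS97}, \cite{PR07} for the basic case. Its ring of constants is $\C$, every linear system over $K$ has an invertible fundamental matrix over $\cK$, and $\cK$ contains
$$\bigoplus_{c\in C}z^c\,\C((z))[\log z].$$
Here $\log z$ and $z^c$ are formal symbols with the usual rules, and $z^c$ depends only on the image of $c$ in $X$. On this subring, the derivative $\nu$ with respect to the symbol $\log z$ commutes with $z$ and $\partial$. We put
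$$\cE_0=\bigoplus_{c\in C}z^c\,\C[z,z^{-1},\log z].$$
For non-zero $a\in A$, the equation $a(\theta)f=0$ has a full set of solutions in $\cE_0$. Hence $\cE_0$ is exactly the set of elements of $\cK$ killed by some such $a(\theta)$.

Fix $L$ and $c$, and let $h=h_{L,c}$. We have $h(n\pm\half)\le h(n)$ for $n\in\Z$, so the finite endpoints of a plateau are integers. From \eqref{eq:gamma} we get
\begin{equation}\label{eq:orders}
\ord_c\gamma_n=-h(n),\qquad \ord_c\big(P(s+n)\gamma_n\big)=-h(n-\half).
\end{equation}
The definition of the paths also gives
\begin{equation}\label{eq:rotate}
h_{L^*,c}(x)=d_{-c}(L)-h_{L,-c}(-x-\half).
\end{equation}

\begin{lemma}\label{lem:basis}
The $f_{I,i}$ form a basis of the solutions of $L$ in $z^c\C((z))[\log z]$. Those with $I$ bounded form a basis of the solutions in $z^c\C[z,z^{-1},\log z]$. On the latter space, $\nu$ has exactly $p_m(w_c(L))$ Jordan blocks of size at least $m$. In particular, $L$ is terminating if and only if $V(L)\subset\cE_0$.
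\end{lemma}

\begin{proof}
If $I$ has endpoints $n_0\le n_1$, then
$$L\sum_{n=n_0}^{n_1}\gamma_nz^{s+n}=P(s+n_0)\gamma_{n_0}z^{s+n_0}-Q(s+n_1)\gamma_{n_1}z^{s+n_1+1},$$
the last term being absent if $n_1=\infty$. The two terms have pole orders $h(n_0-\half)$ and $h(n_1+\half)$ at $c$. Both are less than $i$, so $L(f_{I,i})=0$.

For $n\in I$, the coefficient of $z^{c+n}$ in $f_{I,i}$ is a polynomial in $\log z$ of exact degree $h(n)-i$. The plateaus containing a given $n$ have different levels $i$. Therefore a linear combination of the $f_{I,i}$ has a non-zero coefficient at $z^{c+n}$ whenever $n$ lies in a plateau occurring in it. So the $f_{I,i}$ are independent, and a combination lies in $\cE_0$ if and only if it involves only bounded plateaus.

A plateau $(I,i)$ which is bounded below corresponds to a step $\U$ of the walk from height $i-1$ to height $i$. There are thus $\sum_n\ord_{c+n}P$ of them. On the other hand, the lowest term of a solution is killed by $P(\theta)$, and the kernel of $P(\theta)$ on $z^{c+n}\C[\log z]$ has dimension $\ord_{c+n}P$. Hence the $f_{I,i}$ span the solutions.

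Finally, $\nu^mf_{I,i}$ is the sum of the $f_{I_1,i+m}$ with $I_1\subset I$, and for different $(I,i)$ these sums have no common term. So the number of Jordan blocks of size at least $m$, which is $\dim\ker\nu^m-\dim\ker\nu^{m-1}$, is the number of bounded plateaus with $\max_Ih=i+m-1$. A bounded plateau corresponds to a step $\U$ from $i-1$ to $i$ together with the next step $\D$ from $i$ to $i-1$. These are the pairs that get erased, and by induction such a pair is erased in round $1+\max_Ih-i$.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $h,h'$ be two paths with the same final height $d$, and let $w,w'$ be their words. The following are equivalent.
\begin{enumerate}
\item[(a)] $w\preceq w'$ and $\overline{w'}\preceq\overline w$.
\item[(b)] We have $\min h\le\min h'$, and $\max_Ih\le\max_{I'}h'$ whenever $(I,i)$ and $(I',i)$ are plateaus of $h$ and $h'$ which are unbounded on the same side.
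\end{enumerate}
If they hold, there is a lift from $h$ to $h'$.
\end{lemma}

\begin{proof}
The relation $w\preceq w'$ consists of the two implications
$$\epsilon_w(a,b)=1\Rightarrow\epsilon_{w'}(a,b)=1,\qquad \epsilon_{w'}(a,b)=-1\Rightarrow\epsilon_w(a,b)=-1.$$
Let $I$ be the plateau of $h$ of level $1-a$ which is unbounded below. Then $\epsilon_w(a,b)=1$ if and only if $\max_Ih\ge b$. So the first implication is the condition in (b) on the plateaus unbounded below. The second, for large $b$, gives $\min h\le\min h'$. Conversely, assume this inequality and the first implication. If $\epsilon_{w'}(a,b)=-1$, then $\epsilon_w(a,b)$ is neither $0$ nor $1$, which is the second implication.

Read from right to left, $h-d$ follows the negative of the walk $\overline w$, and a change of sign reverses $\preceq$. So the same argument identifies $\overline{w'}\preceq\overline w$ with the condition on the minima and on the plateaus unbounded above.

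Assume (b). We define a map $\Psi$ from the plateaus of $h$ to those of $h'$ which preserves levels. If $B$ is unbounded, let $\Psi(B)$ be the plateau of the same level which is unbounded on the same side. This is unambiguous when $B$ is all of $\half\Z$, because $\min h\le\min h'$. Choose a point $x_B\in\Psi(B)$ where $h'$ is maximal. If $(I,i)$ is bounded, let $B$ be the unbounded plateau of highest level containing $I$. Then $h'(x_B)\ge\max_Bh\ge i$, and we let $\Psi(I,i)$ be the plateau of level $i$ containing $x_B$.

By construction, if a plateau lies in another one of lower level, the same holds for their images. Let $B_x$ be the plateau of $h$ of level $h(x)$ containing $x$. Choose an integer $\xi(n)\in\Psi(B_n)$; for large $|n|$ we can take $\xi(n)=n$. Then $h'(\xi(n))\ge h(n)$, and both $\xi(n-1)$ and $\xi(n)$ lie in $\Psi(B_{n-1/2})$. So $\xi$ is a lift.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
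\section{Hypergeometric modules and homomorphisms}\label{sec:modules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We identify $a\in A$ with the operator $a(\theta)$. Let $\cD=\bigoplus_{n\in\Z}Az^n$, with the rule $z^na(s)=a(s-n)z^n$, and put $H(L)=\cD/\cD L$. As an $A$-module, $H=H(L)$ is generated by the classes $e_n$ of $z^{-n}$, with defining relations
\begin{equation}\label{eq:relations}
P(s+n)e_n=Q(s+n-1)e_{n-1},\qquad n\in\Z.
\end{equation}
Thus $F\otimes_AH$ has dimension one, and each $e_n$ is a basis of it.

Let $L'=P'(\theta)-zQ'(\theta)$ be another hypergeometric operator, and mark its objects with a prime. The \emph{multiplier} of a $\cD$-homomorphism $\phi:H\to H'$ is the element $\rho\in F$ such that $\phi(e_0)=\rho e_0'$ in $F\otimes_AH'$. We can write $\rho=a/b$ with $a,b\in A$ in such a way that $b\phi(e_0)=ae_0'$ holds in $H'$. Multiplication by $z^{-n}$ gives
\begin{equation}\label{eq:ab}
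b(s+n)\phi(e_n)=a(s+n)e_n',\qquad n\in\Z.
\end{equation}

\begin{proposition}\label{prop:hom}
A non-zero $\rho\in F$ is the multiplier of a homomorphism $H\to H'$ if and only if
\begin{equation}\label{eq:rho}
\frac{\rho(s+1)}{\rho(s)}=\frac{Q(s)P'(s+1)}{P(s+1)Q'(s)}
\end{equation}
and, for all $c$, we have $w_c(L)\preceq w_c(L')$ and $\overline{w_c(L')}\preceq\overline{w_c(L)}$. Moreover, \eqref{eq:rho} implies $d_c(L)=d_c(L')$ for all $c$.
\end{proposition}

\begin{proof}
By \eqref{eq:relations} and \eqref{eq:ab}, equation \eqref{eq:rho} is necessary. We assume it from now on. Fix $c$, let $A_c$ be the local ring of $A$ at $c$, and let $\fm$ be its maximal ideal. Write $h,h'$ for the two paths at $c$. Choose a solution $\gamma_n$ of \eqref{eq:gamma} in $F$. Since $\rho(s+n)$ is a unit of $A_c$ for large $|n|$, the functions $\gamma_n'=\gamma_n/\rho(s+n)$ satisfy \eqref{eq:gamma} for $L'$, and \eqref{eq:orders} shows that $d_c(L)=d_c(L')$.

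\smallskip
\emph{Necessity.} Let $\phi$ have multiplier $\rho$. We check condition (b) of Lemma~\ref{lem:paths}. Let $(I,i)$ and $(I',i)$ be plateaus unbounded on the same side. Define an $A$-linear map
$$\chi:H'\to F/\fm^{1-i},\qquad \chi(e_n')=\begin{cases}\gamma_n'&\text{if }n\in I',\\0&\text{otherwise.}\end{cases}$$
It respects the relations of $H'$. Indeed, if exactly one of $n-1,n$ lies in $I'$, then $h'(n-\half)<i$, so $P'(s+n)\gamma_n'=Q'(s+n-1)\gamma_{n-1}'$ lies in $\fm^{1-i}$.

Let $v_n\in F$ represent $\chi(\phi(e_n))$. By the definition of $\chi$,
\begin{equation}\label{eq:bound}
-\ord_cv_n\le\max_{I'}h'.
\end{equation}
For large $|n|$, equation \eqref{eq:ab} shows that $v_n$ is congruent modulo $\fm^{1-i}$ to $\gamma_n$ if $n\in I'$, and to $0$ otherwise. We also have
$$P(s+n)v_n-Q(s+n-1)v_{n-1}\in\fm^{1-i}.$$
If $n-1,n\in I$, divide this by $P(s+n)\gamma_n$, which has order at most $-i$. We find that $v_n/\gamma_n-v_{n-1}/\gamma_{n-1}\in\fm$. Starting from the side on which both plateaus are unbounded, we obtain $v_n/\gamma_n\in1+\fm$ for all integers $n\in I$. Then \eqref{eq:bound} gives $\max_Ih\le\max_{I'}h'$.

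Now take $i=\min h$, so that $I=\half\Z$. We have just shown that no $v_n$ lies in $\fm^{1-i}$. Hence $I'$ contains all $n$ with $|n|$ large. So $I'=\half\Z$ and $\min h'\ge\min h$.

\smallskip
\emph{Sufficiency.} For each $c\in C$, Lemma~\ref{lem:paths} gives a lift $\xi$ from $h$ to $h'$. We take the identity when both words are empty. For $\alpha\in F$ with $\ord_c\alpha\ge-h'(m)$, put
$$\langle\alpha\rangle_m=(\alpha/\gamma_m')\,e_m'\in H_c':=A_c\otimes_AH'.$$
If $\ord_c\alpha\ge-h'(m-\half)$, then $\langle\alpha\rangle_m=\langle\alpha\rangle_{m-1}$. To see this, multiply the $m$-th relation of $H'$ by $\alpha/(P'(s+m)\gamma_m')\in A_c$.

Set $y_n=\langle\gamma_n\rangle_{\xi(n)}$, which is defined because $h'(\xi(n))\ge h(n)$. The function $\alpha=P(s+n)\gamma_n$ has order $-h(n-\half)$, so the second property of a lift gives
\begin{equation}\label{eq:yn}
P(s+n)y_n=\langle\alpha\rangle_{\xi(n)}=\langle\alpha\rangle_{\xi(n-1)}=Q(s+n-1)y_{n-1}.
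\end{equation}
In $F\otimes_AH'$ the element $e_m'/\gamma_m'$ does not depend on $m$, so the image of $y_n$ there is $\rho(s+n)e_n'$.

Multiplication by $z^n$ maps $H_c'$ bijectively to $H_{c+n}'$. We have therefore attached to each point $c+n$ of $X$ a germ $z^ny_n$ of the quasi-coherent sheaf on ${\rm Spec}\,A$ defined by $H'$. Its image in $F\otimes_AH'$ is $\rho e_0'$. Outside the finitely many points where $\xi(n)\ne n$, the function $\rho$ is regular and the germ is that of the section $\rho e_0'$. At an exceptional point, represent the germ by a local section. It differs from $\rho e_0'$ by a torsion element, so the two agree on a punctured Zariski neighbourhood of that point. Hence all these germs come from one element $y\in H'$.

The germ of $z^{-n}Ly$ at $c$ is zero by \eqref{eq:yn}. So all germs of $Ly$ vanish, $Ly=0$, and $e_0\mapsto y$ defines a homomorphism with multiplier $\rho$.
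\end{proof}

To pass from Laurent polynomials to rational functions we use the rank $\mu(N)=\dim_FF\otimes_AN$ of a $\cD$-module $N$, which is additive in exact sequences. We say that $N$ is \emph{$z$-torsion} if each of its elements is killed by a non-zero polynomial in $z$.

\begin{lemma}\label{lem:torsion}
If $H(L)$ has a non-zero $z$-torsion submodule, then $L$ is terminating. If it has a non-zero $z$-torsion quotient, then $L^*$ is terminating.
\end{lemma}

\begin{proof}
A non-zero $z$-torsion module $N$ has $\mu(N)\ge1$. Otherwise it would be $A$-torsion and would contain an eigenvector $v$ of $\partial$. The $z^nv$ would be eigenvectors for distinct eigenvalues, hence linearly independent, a contradiction.

If such an $N$ is a submodule of $H$, then $\mu(H/N)=0$. A solution of $L$ is a homomorphism $H\to\cK$. It kills $N$, so its image is $A$-torsion and lies in $\cE_0$. Thus $L$ is terminating.

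If $N$ is a quotient of $H$, then $\mu(N)=1$, and $N$ is simple by additivity. It contains a non-zero element killed by some $L_0=1-\lambda z$ with $\lambda\in\C^*$. The module $H(L_0)$ is also $z$-torsion with $\mu=1$, hence simple, and so $N\cong H(L_0)$. The surjection $H\to H(L_0)$ has a non-zero multiplier $\rho$, and all words of $L_0$ are empty. By Proposition~\ref{prop:hom} we get $d_c(L)=0$ and $h_{L,c}\le0$ for all $c$. So the walks $\overline{w_c(L)}$ are non-negative and end at $0$, and these words are erased completely. Furthermore $Q(s)/P(s+1)=\lambda\rho(s+1)/\rho(s)$ is finite at the ends of $X$, so the order of $L$ is the total number of letters $\U$. Thus $L^*$ is terminating.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality for two hypergeometric equations}\label{sec:duality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M(L)=K\otimes_{\C[z,z^{-1}]}H(L)$ be the differential or difference module of $L$ over $K$. Write $M=M(L)$ and $\tilde M=M(\tL)$. For any such finite dimensional module $N$, let $\Sol(N)$ be the space of homomorphisms $N\to\cK$. It has dimension $\dim_KN$, and $\Sol(M\otimes\tilde M)=V(L)\otimes V(\tL)$.

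The value of $T$ on $\partial^k\otimes\partial^l$ is $M_{kl}(T)$. Hence $T$ is determined by the $M_{kl}(T)$, and the duality relations are the homomorphisms $M\otimes\tilde M\to K$. The dual of $M(\tL)$ is $M(\tL^*)$, by \cite[Theorems~2.5 and~4.6, Remark~4.7]{BJ15}. So the space of duality relations is
\begin{equation}\label{eq:hom}
\Hom\big(M(L),M(\tL^*)\big).
\end{equation}

Let $N,\tilde N$ be the quotients of $M,\tilde M$ by the left and right kernels of the pairing $T$. Then $T$ is a non-degenerate element of $\Sol(N)\otimes\Sol(\tilde N)$. So if $T=\sum_{i=1}^nf_i\otimes g_i$ with $n$ minimal, the $f_i$ form a basis of $\Sol(N)$ and the $g_i$ form a basis of $\Sol(\tilde N)$. In particular $(f_1,\ldots,f_n)$ embeds $N$ in $\cK^n$.

\begin{lemma}\label{lem:elem}
If a finite dimensional module $N$ is spanned over $K$ by $A$-torsion elements, then $\partial$ has a constant matrix in some basis of $N$. If $\sum_{i=1}^nf_i\otimes g_i$ is a duality relation with $n$ minimal and all $f_i$ elementary, then all $g_i$ are elementary.
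\end{lemma}

\begin{proof}
The $A$-torsion of $N$ is the direct sum of its primary parts $N_p$, $p\in X$, and $zN_p=N_{p+1}$. So it is the free module $\C[z,z^{-1}]\otimes_\C W$, where $W=\bigoplus_{c\in C}N_c$ is stable under $\partial$. Hence $N=K\otimes_\C W$.

For the second assertion take $N,\tilde N$ as above. Then $N$ embeds in $\cE^n$. As $\cE/\cE_0$ is $z$-torsion, $N$ is spanned by $A$-torsion elements. So $N$ has a constant matrix, and so does its dual $\tilde N$. The solutions of $\tilde N$ therefore take their values in $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E_c(L)=V(L)\cap z^cK[\log z]$. The elementary solutions of $L$ form the direct sum of these spaces. For tensors of elementary solutions, the injective map $T\mapsto(M_{kl}(T))_{k,l}$ respects the grading by $X/\Z$ and carries $\nu\otimes1+1\otimes\nu$ to $\nu$. Also $K$ is the kernel of $\nu$ on $K[\log z]$. Hence the space of elementary relations is
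\begin{equation}\label{eq:elem}
\bigoplus_{c\in C}\ker\big(\nu\otimes1+1\otimes\nu\ \big|\ E_c(L)\otimes E_{-c}(\tL)\big).
\end{equation}

We claim that $\nu$ has $p_m(L,c)$ Jordan blocks of size at least $m$ on $E_c(L)$. Suppose first that $L^*$ is not terminating. An elementary solution induces a map from $H(L)$ to the $z$-torsion module $\cE/\cE_0$, which is zero by Lemma~\ref{lem:torsion}. Thus
\begin{equation}\label{eq:finite}
V(L)\cap\cE=V(L)\cap\cE_0\qquad\text{if $L^*$ is not terminating},
\end{equation}
and the claim follows from Lemma~\ref{lem:basis}. Now suppose that $L^*$ is terminating. By \eqref{eq:hom}, the identity of $M(L^*)$ is a non-degenerate relation between $L^*$ and $L$. By Lemma~\ref{lem:elem} it is elementary, and $V(L)\subset\cE$. By \eqref{eq:elem} it identifies $E_c(L)$ with the dual of $E_{-c}(L^*)$, and $\nu$ with $-\nu^t$. The claim follows from Lemma~\ref{lem:basis} for $L^*$, since $w_{-c}(L^*)=\overline{w_c(L)}$.

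Two Jordan blocks of sizes $a$ and $b$ contribute $\min(a,b)$ to the dimension of \eqref{eq:elem}. This is the number of $m\ge1$ with $m\le a$ and $m\le b$, and the dimension formula follows.

If (i) fails, then all solutions of $L$, or all solutions of $\tL$, are elementary. By Lemma~\ref{lem:elem} every relation is then elementary.

Assume (i), and put $L'=\tL^*$. By Lemma~\ref{lem:torsion}, $H'$ embeds in $M(L')$, and $H$ has no non-zero map to the $z$-torsion module $M(L')/H'$. So the space \eqref{eq:hom} equals $\Hom_\cD(H,H')$. Let $\phi$ correspond to $T=\sum_{i=1}^nf_i\otimes g_i$, with $n$ minimal. The module $N$ is isomorphic to the image of $M$ under $\phi$, and its embedding in $\cK^n$ sends $\phi(e_0)$ to $(f_1,\ldots,f_n)$. So the multiplier of $\phi$ is zero if and only if all $f_i$ lie in $\cE_0$. By \eqref{eq:finite} and Lemma~\ref{lem:elem}, this holds if and only if $T$ is elementary.

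The quotient of two solutions of \eqref{eq:rho} is an element of $F$ of period $1$, hence a constant. So the multipliers form a space of dimension at most one, and Proposition~\ref{prop:hom} says when it is non-zero. The substitution $R(s)=\rho(s)/\tilde P(-s)$ turns \eqref{eq:rho} into (ii). Since $\overline{w_c(L')}=w_{-c}(\tL)$ and $\overline{w_c(L)}=w_{-c}(L^*)$, the conditions on the words become (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit form of the relations}\label{sec:explicit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{thm:explicit}. By (ii), the function
$$\omega(s):=\frac{\tilde Q(-s-1)}{\tilde P(-s)}=\frac{Q(s)R(s)}{P(s+1)R(s+1)}$$
is finite at the ends of $X$. So $\tL$ is also regular at $0$. The argument for the next lemma is adapted from \cite{KK21,KKK20,KZ26}.

\begin{lemma}\label{lem:rational}
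Let $m_N$ be the sum of the residues of $\eta(s)^k\eta(N-s)^lR_N(s)\,ds$ at all points of $X$. Then $\sum_{N\ge0}m_Nz^N\in K$.
\end{lemma}

\begin{proof}
For $N\ge0$ we have $R_N(s)=R(s)\prod_{j=1}^N\omega(s-j)$, and $-m_N$ is the sum of the residues at the ends of $X$. An end where $\omega$ vanishes contributes nothing for large $N$. Consider an end where $\omega$ has the value $\kappa\ne0$.

In the differential case $\omega(s-j)=\kappa\exp\sum_{e\ge1}\beta_e(j)s^{-e}$, with polynomials $\beta_e$. The sums $\sum_{j=1}^N\beta_e(j)$ are polynomials in $N$. So the residue is $\kappa^N$ times a polynomial in $N$.

In the basic case, let $y=q^{\pm s}$ be the local parameter at the end. Then $\omega(s-j)=\kappa\exp\sum_{e\ge1}\beta_eq^{\mp je}y^e$, with constants $\beta_e$. Summing geometric progressions, we find that the residue is $\kappa^N$ times a Laurent polynomial in $q^N$. In both cases the generating series is rational.
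\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Fix $c$, and write $h=h_{L,c}$, $\tilde h=h_{\tL,-c}$, $h'=h_{\tL^*,c}$ and $t=s-c$. By (ii), Proposition~\ref{prop:hom} and \eqref{eq:rotate}, the three paths have the same final height $d=d_c$. A lift $\xi$ exists by (iii) and Lemma~\ref{lem:paths}.

Define $\tilde\gamma_0$ by the stated normalization, and the other $\tilde\gamma_m$ by their recurrence. Then
\begin{equation}\label{eq:product}
t^d\,\gamma_n(s)\,\tilde\gamma_m(-s)=R_{n+m}(s+n),\qquad n,m\in\Z.
\end{equation}
Indeed, (ii) gives this for $m=-n$, and the recurrence for $R_N$ extends it to all $m$. Taking $n=-m$ large, we see that $\ord_{-c}\tilde\gamma_m=0$ for $m\ll0$. So the normalization is admissible.

Let $(I,i)$ and $(J,j)$ be plateaus of $h$ and $\tilde h$ with $i+j=d+1$. By the definition of a lift, the points $\xi(n)$ with $n\in I$ lie in one interval on which $h'\ge i$. By \eqref{eq:rotate} we have $h'\le d-j=i-1$ on the interval $-J-\half$. These two intervals are disjoint. Therefore the inequality $\xi(n)>-m-\half$, that is $\xi(n)+m\ge0$, holds either for all integers $n\in I$, $m\in J$ or for none. When it holds, $I$ and $J$ are bounded below. In particular the sum defining $T$ is finite.

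Write $[t^e]$ for the coefficient of $t^e$, and put
$$\alpha_n=\eta(s+n)^k\gamma_n(s)z^{s+n},\qquad \tilde\alpha_m=\eta(m-s)^l\tilde\gamma_m(-s)z^{m-s}.$$
Then
$$\partial^kf_{I,i}=\sum_{n\in I\cap\Z}[t^{-i}]\alpha_n,\qquad
(-1)^j\partial^lg_{J,j}=\sum_{m\in J\cap\Z}[t^{-j}]\tilde\alpha_m.$$
An integer $n$ lies in exactly one plateau of each level $i\le h(n)$, and $[t^{-i}]\alpha_n=0$ for $i>h(n)$. The same holds for $m$, $\tilde h$ and $\tilde\alpha_m$. So the contribution of $c$ to $M_{kl}(T)$ is
$$\sum_{\xi(n)+m\ge0}\ \sum_{i+j=d+1}[t^{-i}]\alpha_n\cdot[t^{-j}]\tilde\alpha_m
=\sum_{\xi(n)+m\ge0}[t^{-d-1}](\alpha_n\tilde\alpha_m).$$
By \eqref{eq:product}, with $N=n+m$, the last summand is
$$z^N\Res_{s=c+n}\ \eta(s)^k\eta(N-s)^lR_N(s).$$
This proves \eqref{eq:Mkl}. The numbers $n-\xi_c(n)$ are bounded. So the coefficient of $z^N$ in \eqref{eq:Mkl} is $0$ for $N\ll0$ and $m_N$ for $N\gg0$. By Lemma~\ref{lem:rational}, $T$ is a duality relation.

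Finally assume (i). Suppose that $h_{\tL,-c}\le0$ for all $c$. Regularity at $0$ gives $\sum_cd_c\ge0$, so all $d_c$ are zero. Then $\tL^*$ is terminating, as in the proof of Lemma~\ref{lem:torsion}, contrary to (i). So for some $c$ the path $\tilde h$ has a plateau $(J,1)$. Let $(I,d_c)$ be the plateau of $h$ which is unbounded above. For $m\in J$ and large $n$ we have $\xi_c(n)+m\ge0$, so $f_{I,d_c}\otimes g_{J,1}$ occurs in $T$. By \eqref{eq:finite} and Lemma~\ref{lem:basis}, an elementary tensor involves only bounded plateaus. Hence $T$ is not elementary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Right-hand sides of first order}\label{sec:twist}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall the local structure of a hypergeometric differential operator, which does not depend on irreducibility, see \cite[\S2]{BH89} and \cite[Chapter~3]{Ka90}. If $\deg P=\deg Q$, the operator is Fuchsian with one singular point in $\C^*$, and the monodromy there fixes a hyperplane pointwise. Otherwise it has no singular point in $\C^*$, one of $0,\infty$ is regular singular, and at the other the degrees of the exponential parts of the formal solutions add up to $1$.

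\begin{proof}[Proof of Theorem~\ref{thm:twist}]
We may assume $T\ne0$. As in Section~\ref{sec:duality}, $T$ gives a perfect pairing $N\otimes\tilde N\to Ku$ between quotients of $M$ and $\tilde M$ of dimension $n$, whose solution bases are the $f_i$ and the $g_i$. This settles the case $n=1$. If $n=2$, put $W=f_1\partial f_2-f_2\partial f_1$, which is a unit of $\cK$. Cramer's rule gives
$$g_1=\frac uW\Lambda(f_2),\qquad g_2=-\frac uW\Lambda(f_1),\qquad \Lambda=\frac{M_{00}(T)}u\,\partial-\frac{M_{10}(T)}u.$$
It remains to show that $n\ge2$ implies $n=2$ and $u/W\in z^cK$ for some $c$.

\smallskip
\emph{The differential case.} The module $Ku$ is a quotient of $N\otimes\tilde N$, so its singularities in $\C^*$ are regular. Since $u\notin z^cK$, either $u$ has monodromy $\zeta\ne1$ at some $\alpha\in\C^*$, or it is irregular at $0$ or $\infty$.

In the first case, let $B$ be the monodromy matrix of the $f_i$ at $\alpha$. That of the $g_i$ is $\zeta(B^t)^{-1}$. So the eigenspaces of $B$ for $1$ and for $\zeta$ both have dimension at least $n-1$. Hence $n=2$, and both matrices have the eigenvalues $1,\zeta$. It follows that $L$ and $\tL$ are Fuchsian, with $\alpha$ as their only singular point in $\C^*$. Then $u/W$ is regular singular everywhere and has trivial monodromy at all points of $\C^*$. So it lies in some $z^cK$.

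In the second case, let $\psi\ne0$ be the exponential part of $u$ at the irregular point, so that $\deg\psi\ge1$. Let $\psi_1,\ldots,\psi_n$ be those of $N$. Those of $\tilde N$ are the $\psi-\psi_i$. With the convention $\deg0=0$ we have
$$n\le\sum_{i=1}^n\max\big(\deg\psi_i,\deg(\psi-\psi_i)\big)\le\sum_{i=1}^n\deg\psi_i+\sum_{i=1}^n\deg(\psi-\psi_i)\le1+1.$$
Hence $n=2$ and $\{\psi_1,\psi_2\}=\{0,\psi\}$. Both operators are then irregular at this point, so they have no singular point in $\C^*$ and no other irregular point. Again $u/W$ lies in some $z^cK$.

\smallskip
\emph{The basic case.} The modules of rank one, taken modulo the modules $Kz^c$, form the group
$$K^*/\{\lambda\,g(qz)/g(z):\ \lambda\in\C^*,\ g\in K^*\}.$$
It is free abelian, with basis the classes of $z$ and of $z-\alpha$ for $\alpha\in\C^*/q^\Z$. We write it additively. The two extreme coefficients of $L$, as a Laurent polynomial in $\partial$, have degree at most one in $z$. So $[\det M]=\beta-\beta'$, where each of $\beta,\beta'$ is zero or a basis element.

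Let $\bar H$ be the image of $H(L)$ in $M$, and let $N_0$ be the kernel of $M\to N$. Since $\mu(\bar H)\le1$, either $\bar H\cap N_0$ or the image of $\bar H$ in $N$ is $A$-torsion. These span $N_0$ and $N$ over $K$. By Lemma~\ref{lem:elem}, one of $N_0,N$ has a constant matrix, and so $[\det N]$ is $[\det M]$ or $0$. Thus $[\det N]$ has the form $\beta-\beta'$, and so does $[\det\tilde N]$. Now
$$[\det N]+[\det\tilde N]=n[Ku]\ne0,$$
and the two classes on the left have all their coordinates in $\{0,\pm1\}$. So $n=2$, and the two classes have the same support. Given their form, they are equal up to sign, and hence equal. Therefore $[Ku]=[\det N]$, which means that $u/W$ lies in some $z^cK$.
\end{proof}

We end with a consequence for single identities, such as those of \cite{KK21,KKK20,KZ26}.

\begin{corollary}\label{cor:single}
Let $L$ and $\tL$ be irreducible over $K$, with $L$ of order $r\ge2$. Suppose that a sum $u=\sum_if_ig_i$, with $f_i\in V(L)$ and $g_i\in V(\tL)$, is non-zero and satisfies $\partial u\in Ku$. Then $\tL$ has order $r$, and if $r\ge3$ then $u\in z^cK$ for some $c$. If $u\in K$, then {\rm(ii)} holds, the space of duality relations has dimension one, and $u=M_{00}(T)$ for a duality relation $T$.
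\end{corollary}

\begin{proof}
The tensor $\sum_if_i\otimes g_i$ maps the submodule of $M\otimes\tilde M$ generated by $1\otimes1$ onto $Ku$. The Galois group of $M\oplus\tilde M$ has a faithful semisimple representation, so it is reductive and $M\otimes\tilde M$ is semisimple. Composing with a projection onto the submodule, we get a homomorphism $T:M\otimes\tilde M\to Ku$ with $M_{00}(T)=u$. By irreducibility it is a perfect pairing. So the orders are equal, and Theorem~\ref{thm:twist} gives the assertion for $r\ge3$.

A non-zero elementary solution would embed $M$ in $\cE$. By Lemma~\ref{lem:elem}, $M$ would then have a constant matrix and be reducible. So there are no non-zero elementary relations, and the last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
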